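# Counting Statistics of Free Bosons with a Localized Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the full statistics of the number of non-interacting bosons that an incoherent single-site source injects into an empty lattice. The injection times are shown to form a Poisson process whose intensity is the squared modulus of a Gaussian field. From this we derive the long-time distribution on $\mathbb Z^d$ for every dimension and every input rate. The number of bosons is self-averaging only below the critical rate in $d\ge3$. There it is Gaussian and grows linearly in time, not quadratically as previously reported. At the critical rate, and in the whole subcritical phase in one dimension, the limit laws are quadratic functionals of Brownian motion with explicit Laplace transforms. In four dimensions the critical growth is $t^2/\ln^2t$. Above the critical rate the limit law is exponential. We also exhibit a two-dimensional lattice with equal hopping rates whose critical rate is positive.

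## 1. Introduction

We study identical bosons that hop on a lattice and are fed in at the origin. The lattice is empty at $t=0$, and the density matrix obeys

$$
\partial_t\rho=-\mathrm i[H,\rho]+\Gamma\left(2b_0^\dagger\rho\, b_0-\{b_0b_0^\dagger,\rho\}\right),\qquad H=\sum_{\mathbf i,\mathbf j}h_{\mathbf{ij}}\,b_{\mathbf i}^\dagger b_{\mathbf j}, \tag{1}
$$

where $h$ is the adjacency matrix. The total number of bosons $\mathcal N(t)$ is random, and we denote its average by $N(t)$. On $\mathbb Z^d$ the relevant lattice quantities are

$$
G_d(s)=\int_0^\infty du\,e^{-su}[J_0(2u)]^d,\qquad \Phi_d=1/G_d,\qquad \Gamma_d=\Phi_d(+0). \tag{2}
$$

Butz and Spohn [1] discovered that such a source can produce exponential growth. They also proved a sufficient condition for linear growth, which on $\mathbb Z^d$ reads $\Gamma\int_0^\infty du\,|J_0(2u)|^d<1$. Krapivsky, Mallick and Sels [2] identified $\Gamma_d$ as the critical input rate, with $\Gamma_1=2$, $\Gamma_2=0$ and $\Gamma_3\approx2.231$. They computed $N(t)$ in one dimension and in the exponential phase, and they reported $N\propto t^2$ for all $\Gamma\le\Gamma_d$ when $d\ge3$. They left open the distribution of $\mathcal N(t)$ and the question of self-averaging, and they suggested that the critical rate vanishes on every two-dimensional lattice.

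Later work treated averages for a source that obeys detailed balance [3]. For the fermionic source [4], Agarwalla and Kulkarni [5] recently obtained the counting statistics, and they listed the bosonic case as an open direction. The related one-particle problem of an imaginary impurity was analyzed in [6,7]. In particular, Tang and Yang [7] describe the single level that emerges at $\Gamma_d$, note a logarithm in its onset for $d=4$, and find a positive threshold on the square lattice with unequal hopping rates.

Here we solve the bosonic counting problem. We show that, as a stochastic process,

$$
\mathcal N(t)=\Pi\big(\Lambda(t)\big),\qquad \Lambda(t)=2\Gamma\int_0^t du\,|\phi(u)|^2, \tag{3}
$$

where $\Pi$ is a Poisson process of unit rate and $\phi$ is an explicit complex Gaussian process independent of $\Pi$. We then prove that $\mathcal N(t)/N(t)$ converges, in distribution and with all moments, to a random variable $Y$ with

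$$
\langle e^{-\lambda Y}\rangle=
\begin{cases}
(1+\lambda)^{-1} & \Gamma>\Gamma_d,\ d\ge1\\[2pt]
2\big/\left[\cosh^2(3\lambda)^{1/4}+\cos^2(3\lambda)^{1/4}\right] & \Gamma=2,\ d=1\\[2pt]
1/\cosh^2\sqrt\lambda & \Gamma<2,\ d=1\\[2pt]
1/\cosh\sqrt{2\lambda} & \Gamma=\Gamma_d,\ d\ge3\\[2pt]
e^{-\lambda} & \Gamma<\Gamma_d,\ d\ge3
\end{cases} \tag{4}
$$

These five cases cover all $d\geq 1$ and all $\Gamma>0$. The variance of $Y$ equals $1$, $\frac{33}{35}$, $\frac13$, $\frac23$ and $0$ respectively, so only the last regime is self-averaging. In that regime we prove a central limit theorem and compute the growth rates of all cumulants.

For the average in $d\ge3$ dimensions we obtain

$$
N(t)\simeq
\begin{cases}
A_d(\Gamma)\,e^{2C_d(\Gamma)t} & \Gamma>\Gamma_d\\[2pt]
2(\Gamma_d/\beta_d)^2\,t^2 & \Gamma=\Gamma_d,\ d\ne4\\[4pt]
\dfrac{128\pi^4}{9\,\Gamma_4^2}\,\dfrac{t^2}{\ln^2t} & \Gamma=\Gamma_4,\ d=4\\[8pt]
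R_d(\Gamma)\,t & \Gamma<\Gamma_d
\end{cases} \tag{5}
$$

Here $\Phi_d(C_d)=\Gamma$ and $\beta_d=\Phi_d'(0)$. The amplitudes $A_d$ and $R_d$ are given in (15) and (32). The first two lines confirm [2], and the last two correct it. For even $d$ the linearity in the last line already follows from the criterion of [1]. For odd $d$ that criterion fails on an interval of rates below $\Gamma_d$.

Two classical ideas enter the analysis. One is Macchi's correspondence between bosonic permanents and Poisson processes with random intensity [8]. The other is the counting formula for a linear amplifier below threshold [9], whose form our Eq. (31) shares.

Section 2 derives (3) and two general limit results. Section 3 treats one dimension, and Section 4 treats $d\ge2$, including the crossover through the critical point. Section 5 shows that the bilayer square lattice has a positive critical rate. Section 6 concludes.

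## 2. Counting statistics on a general lattice

Let the lattice be bipartite, so that the density of states $\nu(E)$ at the source is even. Let $e_0$ be the unit vector at the origin, and set

$$
G(s)=e_0^\dagger(s-\mathrm ih)^{-1}e_0=\int\frac{\nu(E)\,dE}{s-\mathrm iE},\qquad \Phi=1/G.
$$

On $\mathbb Z^d$ this is (2). We define

$$
\mathcal A=\mathrm ih+\Gamma e_0e_0^\dagger,\qquad S(t)=e^{t\mathcal A}e_0,\qquad T(t)=e^{-t\mathcal A}e_0 .
$$

The vector $S(t)$ is the amplitude used in [2]. The resolvent formula for a rank-one perturbation gives the Laplace transforms

$$
\widehat S(s)=\frac{(s-\mathrm ih)^{-1}e_0}{1-\Gamma G(s)},\qquad \widehat S_0(s)=\frac1{\Phi(s)-\Gamma},\qquad \widehat T_0(s)=\frac1{\Phi(s)+\Gamma}. \tag{6}
$$

The components $S_0$ and $T_0$ at the origin are real because $\nu$ is even.

Let $\xi_{\mathbf n}$ be independent standard complex Gaussian variables, with $\mathbb E|\xi_{\mathbf n}|^2=1$, and write $\xi\cdot v=\sum_{\mathbf n}\xi_{\mathbf n}v_{\mathbf n}$. The field in (3) is $\phi(u)=\xi\cdot S(u)$. We repeatedly use the Gaussian integral $\mathbb E\exp(-X^\dagger BX)=1/\det(1+B)$, valid for a standard complex Gaussian vector $X$ and a trace-class Hermitian operator $B$ with $1+B>0$.

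### 2.1. The injection times

We expand the solution of (1) in quantum jumps [10]. Each jump adds one boson and the evolution between jumps conserves their number, so $\mathcal N(t)$ is the number of jumps up to time $t$.

Between jumps the state evolves with $\exp[t(-\mathrm iH-\Gamma b_0b_0^\dagger)]$. This equals $e^{-\Gamma t}$ times the second quantization of $M=e^{-t\mathcal A}$. Jumps at times $t_1<\dots<t_n<t$ therefore produce the vector

$$
e^{-\Gamma t}(2\Gamma)^{n/2}\prod_{j=1}^n b^\dagger[T(t-t_j)]\,|\mathrm{vac}\rangle, \tag{7}
$$

where $b^\dagger[v]=\sum_{\mathbf n} v_{\mathbf n}b^\dagger_{\mathbf n}$. Its squared norm is the probability density of this history. The squared norm of the product is the permanent of the matrix $T(t-t_j)^\dagger T(t-t_k)$. By Wick's theorem this permanent equals $\mathbb E\prod_j|\xi\cdot T(t-t_j)|^2$.

We weight each jump by a function $0\le z(u)\le1$ and sum over histories. The sum exponentiates, and the Gaussian integral gives

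$$
\Big\langle\prod_jz(t_j)\Big\rangle=\frac{e^{-2\Gamma t}}{\det(1-Q_z)},\qquad Q_z=2\Gamma\int_0^tdu\,z(u)\,T(t-u)T(t-u)^\dagger . \tag{8}
$$

To justify and simplify (8), note that $\mathcal A+\mathcal A^\dagger=2\Gamma e_0e_0^\dagger$, so that $\partial_t(MM^\dagger)=-2\Gamma\,TT^\dagger$. This has two consequences:

$$
Q_1=1-MM^\dagger,\qquad \partial_t\ln\det(MM^\dagger)=-2\Gamma\|M^{-1}T\|^2=-2\Gamma. \tag{9}
$$

Since $M$ is invertible, $\|Q_z\|\le\|Q_1\|<1$, and the Gaussian integral in (8) converges. Next, $T(t-u)=MS(u)$, and hence

$$
1-Q_z=M\Big[1+2\Gamma\int_0^tdu\,(1-z(u))\,S(u)S(u)^\dagger\Big]M^\dagger .
$$

On taking determinants, $\det(MM^\dagger)=e^{-2\Gamma t}$ cancels the numerator of (8). What remains is again a Gaussian integral:

$$
\Big\langle\prod_jz(t_j)\Big\rangle=\mathbb E\exp\Big[-2\Gamma\int_0^tdu\,(1-z(u))\,|\phi(u)|^2\Big]. \tag{10}
$$

The right-hand side is the generating functional of a Poisson process with random intensity $2\Gamma|\phi|^2$. It equals one at $z=1$, so histories with finitely many jumps carry all the probability. This proves (3).

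The same calculation gives the state, which is known to be quasi-free [1]. Integrating the projectors on the vectors (7) yields $\rho(t)=e^{-2\Gamma t}\bigoplus_nQ_1^{\otimes n}$ on the symmetric Fock space. Moreover, $Q_1$ is the one-particle density matrix for a fermionic source with the same $h$ and $\Gamma$ [1]. The fermion number $\mathcal N_F$ thus has $\langle y^{\mathcal N_F}\rangle=\det[1+(y-1)Q_1]$ [5], and (8) becomes an exact duality:

$$
\langle z^{\mathcal N(t)}\rangle\,\langle(1-z)^{\mathcal N_F(t)}\rangle=e^{-2\Gamma t}. \tag{11}
$$

### 2.2. Reduction to the source site

The covariance $K(u,v)=2\Gamma\,\mathbb E\,\phi(u)\phi(v)^*=2\Gamma\,S(v)^\dagger S(u)$ satisfies

$$
(\partial_u+\partial_v)K=4\Gamma^2S_0(u)S_0(v),\qquad K(u,0)=K(0,u)=2\Gamma S_0(u).
$$

Integrating along the characteristics gives

$$
K(u,v)=2\Gamma S_0(|u-v|)+4\Gamma^2\int_0^{\min(u,v)}dy\,S_0(u-y)S_0(v-y). \tag{12}
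$$

The whole counting process is therefore determined by the single function $S_0$. If $K_t$ denotes the positive operator on $L^2(0,t)$ with kernel (12), then

$$
\langle z^{\mathcal N(t)}\rangle=\frac1{\det[1+(1-z)K_t]}. \tag{13}
$$

The $j$th factorial cumulant is $(j-1)!\,\mathrm{Tr}K_t^j$. In particular, $N=\mathrm{Tr}K_t$ and $\mathrm{Var}\,\mathcal N=N+\mathrm{Tr}K_t^2$.

By Minkowski's inequality the factorial moments obey $\mathbb E\Lambda^j\le j!\,N^j$. Convergence in distribution of $\mathcal N/N$ therefore implies convergence of all its moments.

### 2.3. Exponential growth

Suppose that $\Phi(s)=\Gamma$ has exactly one root $s=C$ in $\mathrm{Re}\,s>0$, and that this root is real and simple. Off the band, meaning the spectrum of $\mathrm ih$, there are no roots with $\mathrm{Re}\,s\le0$, because $\mathrm{Re}\,G\le0$ there.

We write $S(t)$ as a contour integral of $e^{st}\widehat S(s)$. The contour can be shrunk to a circle around $C$ and a loop around the band that stays in $\mathrm{Re}\,s\le\epsilon$. For any small $\epsilon>0$ this gives

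$$
S(t)=e^{Ct}v+r(t),\qquad \|r(t)\|=O(e^{\epsilon t}),\qquad \mathcal Av=Cv,\qquad v_0=1/\Phi'(C). \tag{14}
$$

The real part of $v^\dagger\mathcal Av=C\|v\|^2$ shows that $C\|v\|^2=\Gamma v_0^2$.

The integral $\int_0^\infty du\,e^{-3\epsilon u}|\xi\cdot r(u)|^2$ has a finite mean, so it is finite almost surely. Choosing $3\epsilon<2C$, we find that $e^{-2Ct}\Lambda(t)\to(\Gamma/C)|\xi\cdot v|^2$ almost surely and in the mean. The variable $|\xi\cdot v|^2$ is exponentially distributed, and $\Pi(y)/y\to1$ as $y\to\infty$. Hence

$$
N(t)\simeq Ae^{2Ct},\qquad A=\left[\frac{\Gamma}{C\,\Phi'(C)}\right]^2,\qquad \frac{\mathcal N(t)}{N(t)}\to Y\ \text{ almost surely},\tag{15}
$$

with $\mathrm{Prob}[Y>y]=e^{-y}$.

### 2.4. Algebraic growth

Suppose instead that there are scales $c_t>0$ with $tc_t^2\to\infty$, and real functions $f_t$ bounded in $L^2(0,X)$, such that for every $X>0$

$$
\int_0^Xdx\,\big|S_0(tx)/c_t-f_t(x)\big|^2\to0\qquad(t\to\infty). \tag{16}
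$$

We allow $\Gamma$ to depend on $t$, provided it has a positive limit. Set

$$
L_t=(2\Gamma tc_t)^2,\qquad k_t(x,y)=\frac{tK(tx,ty)}{L_t},\qquad k_t^0(x,y)=\int_0^{\min(x,y)}dr\,f_t(x-r)f_t(y-r). \tag{17}
$$

By the Cauchy–Schwarz inequality, the second term of (12) contributes $k_t^0+o(1)$ to $k_t$, uniformly on $[0,X]^2$. The first term has $L^2$ norm $O[1/(tc_t)]$ and diagonal value $1/(2\Gamma tc_t^2)$. Thus $k_t-k_t^0\to0$ in the Hilbert–Schmidt norm and uniformly on the diagonal.

Take a step function $w\ge0$ supported in $[0,X]$ and put $w_t=L_t(1-e^{-w/L_t})$, which tends to $w$ uniformly. Equation (10) gives

$$
\Big\langle\exp\Big[-L_t^{-1}\sum_jw(t_j/t)\Big]\Big\rangle=\frac1{\det(1+\sqrt{w_t}\,k_t\sqrt{w_t})}.
$$

Now $\det(1+B)=e^{\mathrm{Tr}B}\det_2(1+B)$, and the regularized determinant $\det_2$ is Lipschitz on bounded sets of Hilbert–Schmidt operators [11, Ch. 9]. It follows that

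$$
\Big\langle\exp\Big[-L_t^{-1}\sum_jw(t_j/t)\Big]\Big\rangle=\mathbb E\exp\Big[-\int dx\,w|Z_t|^2\Big]+o(1) \tag{18}
$$

for any centered circular complex Gaussian process $Z_t$ whose covariance is $k_t^0+o(1)$ uniformly. Likewise $N(t)/L_t=\int_0^1dx\,k_t^0(x,x)+o(1)$.

In particular, if $f_t=f$ does not depend on $t$, then

$$
\frac{\mathcal N(tx)}{L_t}\ \Longrightarrow\ \int_0^xdy\,|Z(y)|^2,\qquad Z(y)=\int_0^yf(y-r)\,dB(r). \tag{19}
$$

Here $B$ is a complex Brownian motion with $\mathbb E|B(r)|^2=r$. The arrow denotes joint convergence in distribution at any finite set of values of $x$.

## 3. One dimension: Distribution of the number of bosons

On the line $\Phi_1(s)=\sqrt{s^2+4}$, and (6) gives $\widehat S_0-\widehat T_0=2\Gamma/(s^2+4-\Gamma^2)$. Thus

$$
S_0(t)=\frac{2\Gamma}{\Omega}\sin\Omega t+T_0(t),\qquad \Omega=\sqrt{4-\Gamma^2}. \tag{20}
$$

This splitting appears in [2]. The identity $\partial_t\|T\|^2=-2\Gamma T_0^2$ implies $\int_0^\infty T_0^2\,dt\le1/(2\Gamma)$, so the remainder $T_0$ is negligible in (16).

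### 3.1. The supercritical regime: $\Gamma>2$

The only root in the right half-plane is $C=\sqrt{\Gamma^2-4}$, and it is simple. Equation (15) applies with $A=\Gamma^4/(\Gamma^2-4)^2$, which gives the first line of (4) for $d=1$.

### 3.2. The critical case: $\Gamma=2$

Now $S_0(t)=4t+T_0(t)$, so (16) holds with $c_t=4t$ and $f(x)=x$. The process $Z$ in (19) is integrated Brownian motion, and $L_t=256\,t^4$. Since $\mathbb E\int_0^1|Z|^2=\frac1{12}$, we recover $N\simeq\frac{64}3t^4$ and find

$$
Y=12\int_0^1dx\,\Big|\int_0^xdy\,B(y)\Big|^2. \tag{21}
$$

The covariance of $Z$ is the inverse of $d^4/dx^4$ with boundary conditions $u(0)=u'(0)=u''(1)=u'''(1)=0$. Its eigenvalues are $\mu_j^{-4}$, where the $\mu_j$ are the positive roots of $1+\cos\mu\cosh\mu=0$ (see, e.g., [12]). Hadamard's factorization in the variable $\mu^4$ gives

$$
\prod_j\left(1-\mu^4/\mu_j^4\right)=\tfrac12(1+\cos\mu\cosh\mu).
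$$

The transform $\langle e^{-\lambda Y}\rangle$ is the reciprocal of this product at $\mu^4=-12\lambda$, that is, at $\mu=(1+\mathrm i)(3\lambda)^{1/4}$. This is the second line of (4).

### 3.3. The subcritical regime: $0<\Gamma<2$

We take $c_t=2\Gamma/\Omega$ and $f_t(x)=\sin\Omega tx$. Then

$$
k_t^0(x,y)=\tfrac12\min(x,y)\cos\Omega t(x-y)+O(1/t).
$$

The leading term is the covariance of $Z_t=\frac12[B_1(x)e^{\mathrm i\Omega tx}+B_2(x)e^{-\mathrm i\Omega tx}]$, where $B_1$ and $B_2$ are independent copies of $B$. By the Riemann–Lebesgue lemma, the cross term in $\int w|Z_t|^2$ tends to zero almost surely. Equation (18) therefore yields $N\simeq4\Gamma^4t^2/(4-\Gamma^2)$ and

$$
\frac{\mathcal N(tx)}{N(t)}\ \Longrightarrow\ \int_0^xdy\,\left(|B_1(y)|^2+|B_2(y)|^2\right). \tag{22}
$$

The kernel $\min(x,y)$ on $[0,1]$ has eigenvalues $[\pi(j-\frac12)]^{-2}$, $j\geq1$. This gives the Cameron–Martin formula $\mathbb E\exp(-\lambda\int_0^1|B|^2)=1/\cosh\sqrt\lambda$ [13], whose square is the third line of (4).

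Equation (22) also explains the $t^2$ law, for which [2] asked for an interpretation. The field at the source has two undamped frequencies $\pm\Omega$, and their amplitudes perform Brownian motions. The injection rate is the squared amplitude, so it grows linearly in time and remains random.

## 4. Counting statistics on $\mathbb Z^d$

For $d\ge2$ we must locate the roots of $\Gamma G_d(s)=1$ in the right half-plane and on its boundary. The outcome agrees with the picture in [6,7]. We need a quantitative version that holds in every dimension, and we obtain it from the sign of

$$
I_d(\epsilon,\omega)=-\mathrm{Im}\,G_d(\epsilon+\mathrm i\omega),
$$

which is an odd function of $\omega$.

Let $\nu_d$ be the density of states of $\mathbb Z^d$, and let $\mathbb K(k)$ be the complete elliptic integral of modulus $k$. On the square lattice, for $0<\omega<4$, one has [14]

$$
G_2(\mathrm i\omega)=\frac1{2\pi}\left[\mathbb K\big(\sqrt{1-\omega^2/16}\big)-\mathrm i\,\mathbb K(\omega/4)\right]. \tag{23}
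$$

The real part equals $\pi\nu_2(\omega)$, so $\nu_2$ is even and non-increasing in $|E|$. By Wintner's theorem [15], this property is preserved under convolution. It therefore holds for $\nu_m$ with any even $m\geq2$. Also, $\nu_m(E)>0$ for $|E|<2m$.

Write $d=m+k$, with $m\ge2$ even and $k\in\{0,1\}$. Then $G_d(s)=\int dE\,\nu_m(E)\,G_k(s-\mathrm iE)$, where $G_0=1/s$ and $G_1=(s^2+4)^{-1/2}$. Since $I_k$ is odd,

$$
I_d(\epsilon,\omega)=\int_0^\infty dy\,I_k(\epsilon,y)\,\big[\nu_m(y-\omega)-\nu_m(y+\omega)\big]. \tag{24}
$$

Let $\epsilon,\omega>0$. The explicit forms of $G_0$ and $G_1$ show that $I_k(\epsilon,y)>0$ for $y>0$. The bracket is non-negative and vanishes for $y>2d+\omega$. Its integral over $y>2$ equals $\int_{2-\omega}^{2+\omega}\nu_m$, which is positive. Hence $I_d(\epsilon,\omega)>0$.

For $y>2$ the limits $I_0(+0,y)=1/y$ and $I_1(+0,y)=(y^2-4)^{-1/2}$ are both at least $1/y$. Fatou's lemma then extends the positivity to the boundary:

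$$
\liminf_{\epsilon\to+0}I_d(\epsilon,\omega)\ \ge\ \frac1{2d+\omega}\int_{2-\omega}^{2+\omega}dE\,\nu_m(E)>0\qquad(\omega>0). \tag{25}
$$

Thus $G_d(s)$ is real only for real $s$. Its derivative cannot vanish at any $s_0>0$. Otherwise the leading Taylor term $(s-s_0)^j$ would have $j\ge2$, and $\mathrm{Im}\,G_d$ would change sign on a small upper semicircle around $s_0$. So $G_d$ decreases from $1/\Gamma_d$ to $0$ along the positive axis, with $G_d'<0$.

For $d\ge3$ the function $J_0^d$ is integrable, so $G_d$ is continuous on the closed half-plane. We conclude the following about the equation $\Gamma G_d(s)=1$.

* For $\Gamma>\Gamma_d$ it has exactly one root in $\mathrm{Re}\,s>0$, and this root is real and simple.
* For $\Gamma=\Gamma_d$ and $d\ge3$, its only root in $\mathrm{Re}\,s\ge0$ is $s=0$.
* For $\Gamma<\Gamma_d$ and $d\ge3$, it has no root in $\mathrm{Re}\,s\ge0$.

The subcritical $t^2$ law in [2] rests on a pair of poles on the imaginary axis, obtained by solving only the real part of this equation. By (25) the imaginary part cannot vanish there, so these poles do not exist for $d\geq3$.

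### 4.1. The supercritical regime: $\Gamma>\Gamma_d$

The hypothesis of Section 2.3 holds. Equation (15), with $C=C_d(\Gamma)$ and $A=A_d(\Gamma)$, gives the first lines of (4) and (5). Since $\Gamma_2=0$, this settles the square lattice for all $\Gamma>0$.

### 4.2. The critical case and its neighborhood

Let $d\ge3$ and $q(u)=\int_u^\infty dy\,[J_0(2y)]^d$. Integration by parts gives $G_d(0)-G_d(s)=s\,\widehat q(s)$, and hence

$$
\Phi_d(s)-\Gamma_d=\Gamma_d\,\Phi_d(s)\,s\,\widehat q(s).
$$

The tail of $q$ follows from $[J_0(2u)]^d=(\pi u)^{-d/2}\cos^d(2u-\pi/4)+O(u^{-d/2-1})$.

For $d\ge5$ we immediately get $q=O(u^{-3/2})$. The same bound holds for $d=3$, because $\cos^3$ has zero mean. In both cases $\widehat q$ is continuous at the origin, and $\beta_d=\Gamma_d^2\,\widehat q(0)$ is finite. It is also positive, since $\widehat q(0)=\lim_{\omega\to0}I_d(0,\omega)/\omega>0$ by (25).

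For $d=4$ the mean of $\cos^4$ is $\frac38$. Then $q=3/(8\pi^2u)+O(u^{-2})$, and $\widehat q(s)=\frac3{8\pi^2}\ln(1/s)+O(1)$ as $s\to0$. In particular, $\beta_4$ is infinite.

To treat both cases together we define

$$
\ell(t)=\beta_d\quad(d\ne4),\qquad \ell(t)=\frac{3\Gamma_4^2}{8\pi^2}\ln(2+t)\quad(d=4).
$$

There is then a constant $\kappa>0$ such that, in $\mathrm{Re}\,s>0$,

$$
\Phi_d(s)-\Gamma_d\simeq s\,\ell(1/|s|)\quad(s\to0),\qquad |\Phi_d(s)-\Gamma_d|\ge\kappa\,|s|\,\ell(1/|s|). \tag{26}
$$

For small $s$ the bound follows from the asymptotic relation, and for large $s$ it follows from $\Phi_d\simeq s$. In the intermediate region it holds because $G_d$ is bounded and $G_d(0)-G_d(s)$ is continuous and nonzero up to the boundary.

We now let the input rate lie in the critical window

$$
\Gamma=\Gamma_d+a\,\ell(t)/t,\qquad a\in\mathbb R\ \text{fixed}. \tag{27}
$$

The Laplace transform of $x\mapsto\ell(t)S_0(tx)$ is

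$$
F_t(p)=\left[\frac t{\ell(t)}\big(\Phi_d(p/t)-\Gamma_d\big)-a\right]^{-1}.
$$

By (26), it converges pointwise to $1/(p-a)$.

For $|p|\ge1$ we have $\ell(t)\le(1+\log_2|p|)\,\ell(t/|p|)$. The bound in (26) then provides a number $p_0>\max(1,a)$, independent of $t$, such that

$$
|F_t(p)|\le\frac{2(1+\log_2|p|)}{\kappa|p|}\qquad\text{for }\mathrm{Re}\,p\ge p_0 .
$$

This majorant is square integrable on vertical lines. The Paley–Wiener and Plancherel theorems, together with dominated convergence, show that $e^{-p_0x}[\ell(t)S_0(tx)-e^{ax}]\to0$ in $L^2(0,\infty)$.

Thus (16) holds with $c_t=1/\ell(t)$ and $f(x)=e^{ax}$, and $L_t\simeq4\Gamma_d^2t^2/\ell(t)^2$. The process $Z$ in (19) is the Ornstein–Uhlenbeck process $dZ=aZ\,dx+dB$ with $Z(0)=0$.

Its covariance on $[0,1]$ is the inverse of $-d^2/dx^2+a^2$ with boundary conditions $u(0)=0$ and $u'(1)=au(1)$. This operator has eigenvalue $-\lambda$ exactly when $\cosh\theta-(a/\theta)\sinh\theta=0$, where $\theta^2=a^2+\lambda$. The left-hand side is an entire function of $\lambda$ of order $\frac12$ with simple zeros, and it equals $e^{-a}$ at $\lambda=0$. Hadamard's factorization therefore gives

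$$
\lim_{t\to\infty}\big\langle e^{-\lambda\mathcal N(t)/L_t}\big\rangle=\frac{e^{-a}}{\cosh\theta-(a/\theta)\sinh\theta},\qquad \theta=\sqrt{a^2+\lambda}. \tag{28}
$$

The average follows from $\mathbb E|Z(x)|^2=(e^{2ax}-1)/(2a)$:

$$
N(t)\simeq\frac{\Gamma_d^2\,t^2}{\ell(t)^2}\,\frac{e^{2a}-1-2a}{a^2}. \tag{29}
$$

At $a=0$ we have $N\simeq L_t/2$ and $Y=2\int_0^1|B|^2$. This proves the fourth line of (4) and both critical lines of (5). The logarithm in four dimensions changes the scale of $\mathcal N$ and the width of the window, but it leaves the limit law unchanged.

### 4.3. The subcritical regime: $0<\Gamma<\Gamma_d$

For $d\geq3$ and $\Gamma<\Gamma_d$, the function $1-\Gamma G_d$ is bounded away from zero on the closed right half-plane. Hence $\widehat S_0=G_d/(1-\Gamma G_d)$ is bounded there and is $O(1/s)$ at infinity. By the Paley–Wiener theorem, $S_0\in L^2(0,\infty)$.

If we extend the lower limit of the integral in (12) to $-\infty$, we obtain a kernel that depends only on $u-v$. Its Fourier transform is

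$$
n(\omega)=|1+2\Gamma\widehat S_0(\mathrm i\omega)|^2-1=\frac{4\pi\Gamma\,\nu_d(\omega)}{|1-\Gamma G_d(\mathrm i\omega)|^2}. \tag{30}
$$

This function is non-negative, compactly supported and bounded. Let $n_*$ be its supremum, and let $W_t$ be the operator on $L^2(0,t)$ with the stationary kernel.

The difference $W_t-K_t$ has kernel $4\Gamma^2\int_0^\infty dy\,S_0(u+y)S_0(v+y)$. It is a positive operator, so $0\le K_t\le W_t\le n_*$. Its trace is

$$
\mathrm{Tr}(W_t-K_t)=4\Gamma^2\int_0^\infty du\,\min(u,t)\,S_0(u)^2=o(t).
$$

It follows that $\mathrm{Tr}K_t^j=\mathrm{Tr}W_t^j+o(t)$ for every $j\geq1$. For a bounded integrable symbol, the Kac–Szegő theorem [16] states that $t^{-1}\mathrm{Tr}W_t^j\to\int\frac{d\omega}{2\pi}\,n^j$. The factorial cumulants therefore behave as $t\,(j-1)!\int\frac{d\omega}{2\pi}\,n^j$, and all cumulants grow linearly.

Approximating $x^{-1}\ln[1+(1-z)x]$ uniformly by polynomials on $[0,n_*]$, we obtain from (13)

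$$
\lim_{t\to\infty}\frac1t\ln\langle z^{\mathcal N(t)}\rangle=-\int\frac{d\omega}{2\pi}\,\ln\big[1+(1-z)\,n(\omega)\big],\qquad 0\le z<1+1/n_*. \tag{31}
$$

The growth rates of the mean and of the variance are

$$
R_d=2\Gamma\int\frac{\nu_d(E)\,dE}{|1-\Gamma G_d(\mathrm iE)|^2},\qquad V_d=\int\frac{d\omega}{2\pi}\,n(\omega)\,[1+n(\omega)]. \tag{32}
$$

The correction to $N\simeq R_dt$ is bounded. To see this, use Plancherel's theorem and $\widehat S_0'=G_d'/(1-\Gamma G_d)^2$:

$$
\int_0^\infty du\,uS_0^2=\frac1\pi\iint_{\mathrm{Re}\,s>0}d^2s\,|\widehat S_0'|^2\le\sup|1-\Gamma G_d|^{-4}\int_0^\infty du\,u\,[J_0(2u)]^{2d}<\infty .
$$

Since $\mathrm{Tr}W_t=R_dt$ exactly, we get $N(t)=R_dt+O(1)$. After division of $\mathcal N$ by $\sqrt t$, all cumulants beyond the second tend to zero, so

$$
\frac{\mathcal N(t)-R_d\,t}{\sqrt{V_d\,t}}\ \Longrightarrow\ \text{a standard Gaussian variable}. \tag{33}
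$$

This proves the last lines of (4) and (5).

## 5. A two-dimensional lattice with a positive critical rate

Consider two copies of the square lattice in which corresponding sites are joined by bonds. All sites of this bilayer are equivalent, and all hopping rates equal one. The dispersion relation is that of the square lattice shifted by $\pm1$, so

$$
G(s)=\tfrac12\big[G_2(s+\mathrm i)+G_2(s-\mathrm i)\big].
$$

The function $G_2$ continues analytically across the imaginary axis except at $0$ and $\pm4\mathrm i$, where it diverges logarithmically [14]. Hence $G$ is regular on this axis except at $\pm\mathrm i$, $\pm3\mathrm i$ and $\pm5\mathrm i$, where $|G|$ diverges logarithmically. The return amplitude $[J_0(2u)]^2\cos u$ is not absolutely integrable, so the criterion of [1] gives no information.

We claim that $I(s)=-\mathrm{Im}\,G(s)$ is again positive in the first quadrant. At regular points $s=\mathrm i\omega$ with $\omega>1$, both terms are positive by (25). For $0<\omega<1$, Eq. (23) gives

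$$
I(\mathrm i\omega)=\frac1{4\pi}\left[\mathbb K\Big(\frac{1+\omega}4\Big)-\mathbb K\Big(\frac{1-\omega}4\Big)\right]>0, \tag{34}
$$

because $\mathbb K$ is increasing. The harmonic function $I$ also vanishes on the positive real axis and at infinity.

To handle the singular points $s_j=\mathrm i,3\mathrm i,5\mathrm i$, add to $I$ the positive harmonic function $\eta\sum_j\mathrm{Re}\,(s-s_j)^{-1/2}$, which dominates the logarithms. Applying the minimum principle and letting $\eta\to+0$ gives $I\ge0$ in the quadrant. The strong minimum principle then gives $I>0$.

The roots of $\Gamma G=1$ are therefore located exactly as in Section 4, with critical rate

$$
\Gamma_{\rm bilayer}=\frac1{G(0)}=\frac{2\pi}{\mathbb K(\sqrt{15}/4)}\approx2.24 . \tag{35}
$$

The three regimes now follow from the earlier arguments.

* For $\Gamma>\Gamma_{\rm bilayer}$, Eq. (15) applies.
* Near $\Gamma_{\rm bilayer}$, Eq. (34) shows that $\Phi'(0)>0$, and $\Phi$ tends to zero at the singular points. Thus (26) holds with the constant $\ell=\Phi'(0)$, and (28) and (29) follow.
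* For $\Gamma<\Gamma_{\rm bilayer}$, the function $1-\Gamma G$ has no zero on the closed half-plane and diverges at the singular points. Hence $\widehat S_0=\Gamma^{-1}[(1-\Gamma G)^{-1}-1]$ is bounded and $O(1/s)$. Equations (30)–(32) hold with the bilayer $G$ and $\nu$, and so does the central limit theorem centered at $N(t)$.

The bilayer thus has a linear, self-averaging phase even though its density of states diverges. This disproves the suggestion in [2] that the critical rate vanishes on all two-dimensional lattices with equal hopping rates.

## 6. Conclusions

The number of bosons injected by a localized source is a Poisson process run with a random clock, and the clock is determined by the amplitude $S_0$ at the source. The long-time statistics depend on the roots of $\Phi(s)=\Gamma$. A root in the open right half-plane gives an exponential law. Roots on the imaginary axis give quadratic functionals of Brownian motion. When there is no root, the growth is linear and the fluctuations are Gaussian. On hypercubic lattices this yields the complete classification (4), the corrected growth law (5), and the crossover function (28).

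Several questions remain. The square lattice and its bilayer both have logarithmic van Hove singularities, yet only the first has a vanishing critical rate, and we have not classified general two-dimensional lattices in this respect. We have also not treated the spatial fluctuations of the density. Finally, the representation (3) relies on the absence of interactions, and it would be interesting to know over what time range the laws (4) survive a weak repulsion.
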